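\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.12in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\phy}{\E_\vee}
\newcommand{\intl}{\E_<}
\newcommand{\sH}{\mathscr H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\LR}{\textbf{LR}}
\newcommand{\DR}{\textbf{DR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
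\DeclareMathOperator{\vol}{vol}

\title{The repetitivity function of polytopal cut and project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koivusalo and Walton, and then Walton, determined when the repetitivity function $\rho$ of a polytopal cut and project set is linear. We study its growth in general. For every canonical cut and project set we express $\rho$, up to rescaling by constants, as the composition of two functions from Diophantine Approximation. For almost every slope in codimension $n\ge2$ we deduce that $\rho(r)$ grows like $r^{n^2}$, and we describe its fluctuations by an exact zero--one law. The exponent $n^2$ also holds for almost every lattice and any polytopal window with $n+1$ facet normals in general position. We then characterise dense repetitivity, in the sense of Lagarias and Pleasants, for a class containing all canonical schemes and all polytopal schemes of low complexity. This property forces the normals of the window to be algebraic. We also answer a question of Walton on inhomogeneous approximation.
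\end{abstract}

\maketitle

\section*{Introduction}

Two functions measure the order of a repetitive Delone set in $\R^d$. The complexity $p(r)$ counts its patches of radius $r$, and the repetitivity $\rho(r)$ is the radius within which one is sure to find them all. Lagarias and Pleasants \cite{LP} showed that $\rho(r)\gg p(r)^{1/d}$ for aperiodic sets, and singled out two kinds of optimal behaviour: {\bf linear repetitivity} (\LR), where $\rho(r)\ll r$, and {\bf dense repetitivity} (\DR), where $\rho(r)\ll p(r)^{1/d}$. For aperiodic sets the first implies the second \cite{Len}.

For cut and project sets with polytopal windows, the growth rate of $p$ is completely understood \cite{Jul,KW1,Wal}. So is the question of when $\rho$ is linear, which was answered for cubical windows in \cite{HKW}, for weakly homogeneous convex windows in \cite{KW2} and in general by Walton \cite{Wal}. However, \LR\ holds only on a null set of parameters, and much less is known about $\rho$ elsewhere. Morse and Hedlund \cite{MH} computed it for Sturmian sequences. Haynes, Julien, Koivusalo and Walton \cite{HJKW} proved that, for cubical windows in codimension $n$, it typically grows like $r^n$ up to logarithmic factors. We know of no corresponding result for canonical windows in codimension $n\ge 2$, which give the standard rhombus tilings and billiard words, and of no characterisation of \DR.

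The new feature of these windows is that their facet normals satisfy linear relations. We call a minimal relation a \emph{circuit}. Lattice translates of the hyperplanes of a circuit $Z$ enclose a simplex, whose possible sizes form a coset of an explicit finitely generated group $G_Z<\R$. Let $\sigma(r)$ be the least size of a non-zero element of height at most $r$ in the groups of the maximal circuits. Let $T(\eps)$ be the distance one must travel in the physical space for the lattice to become $\eps$-dense in the internal space. Precise versions, which allow for product windows, are Definitions \ref{def:T} and \ref{def:gaps}.

\begin{Mainthm}\label{A}
For every canonical cut and project scheme, and more generally every zonotopal one, there is $C>0$ such that, for all large $r$,
\[
T\big(C\sigma(r/C)\big)\le\rho(r)\le T\big(\sigma(Cr)/C\big).
\]
\end{Mainthm}

No Diophantine hypothesis is made here. For typical slopes, the generators of $G_Z$ turn out to be local coordinates on the Grassmannian, and this leads to a sharp metric theorem.

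\begin{Mainthm}\label{B}
Let $d\ge1$ and $n\ge2$, and let $\psi\colon[0,\infty)\to[1,\infty)$ be non-decreasing. For almost every slope, the canonical cut and project sets of dimension $d$ and codimension $n$ satisfy
\[
0<\liminf_{r\to\infty}\frac{\rho(r)}{r^{n^2}}<\infty,\qquad
\limsup_{r\to\infty}\frac{\rho(r)}{r^{n^2}\psi(\log r)^{n/d}}=
\begin{cases}0&\text{if }\sum_j1/\psi(j)<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{Mainthm}

Typical cubical and canonical sets both have complexity $p(r)\asymp r^{nd}$, yet their repetitivity exponents are $n$ and $n^2$. Our next result shows that the second exponent is the usual one. It applies to all polytopal windows, convex or not.

\begin{Mainthm}\label{C}
Let $W\subset\R^n$ be polytopal and let $m\le n$ be the largest dimension of a circuit of $W$. For almost every lattice in $\R^d\times\R^n$ we have $\rho(r)\le r^{mn+o(1)}$. If $m=n$, that is, if $W$ has $n+1$ facet normals in general position, then $\rho(r)=r^{n^2+o(1)}$ for almost every lattice.
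\end{Mainthm}

Finally we turn to dense repetitivity. We work with \emph{saturated} schemes (Definition \ref{def:sat}), for which the supporting half-spaces can be recovered from lattice translates of the window. All canonical schemes and all polytopal schemes of low complexity are saturated.

\begin{Mainthm}\label{D}
For a saturated polytopal cut and project scheme, \DR\ is equivalent to the conjunction of the rank condition {\bf R}, the separation condition {\bf S} and the Diophantine condition ${\bf D}_a$ of Definition \ref{def:RSD}. When these hold, there are coordinates on the internal space in which every facet of the window has an algebraic normal vector.
\end{Mainthm}

The low complexity case of Theorem \ref{D} is a characterisation of \LR\ for all polytopal windows. Beyond that case we find a \DR\ set with sevenfold symmetry, and a set of \DR\ billiard directions of Hausdorff dimension one. We do not characterise \DR\ for unsaturated schemes, nor determine the exponent in Theorem \ref{C} when $m<n$.

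Our comparison of acceptance domains with hyperplane arrangements follows \cite{Jul,KW1,Wal}, and the use of transference to bound $\rho$ follows \cite{HKW,HJKW}. Small simplices cut out by nearly concurrent hyperplanes appear in the work of B\'edaride and Fernique on local rules \cite{BF}, and Walton uses the corners cut off by nearby vertices in \cite[Section 4.2]{Wal}. The connectivity argument of Section \ref{sec:DR} is modelled on the proofs of constant stabiliser rank in \cite{FHK,KW2}.

Section \ref{sec:basic} fixes the setting. In Section \ref{sec:circuits} we introduce circuits and prove Theorem \ref{A}. Section \ref{sec:DA} collects the Diophantine tools. Theorems \ref{B} and \ref{C} are proved in Section \ref{sec:typical} and Theorem \ref{D} in Section \ref{sec:DR}. Section \ref{sec:ex} gives examples, including a formula for the exponent of algebraic slopes and the answer to Walton's question.

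\section{Basic definitions}\label{sec:basic}

\subsection{Polytopal cut and project sets}
We keep the notation of \cite{Wal}. The {\bf total space} $\E=\phy\oplus\intl$ is the sum of Euclidean {\bf physical} and {\bf internal} spaces of dimensions $d,n\ge1$, and $k=d+n$. The components of $x\in\E$ are $x_\vee$ and $x_<$. We are given a lattice $\Gamma<\E$ on which both projections are injective, with $\Gamma_<$ dense, and we put $\Gamma(r)=\{\gamma\in\Gamma:\|\gamma\|\le r\}$.

The {\bf window} $W\subset\intl$ is a finite union of convex polytopes with non-empty interior. Its boundary is covered by a finite set $\sH$ of {\bf supporting hyperplanes}. Each $H\in\sH$ contains a point $w_H$ near which $W$ agrees with a closed half-space $H^+$ bounded by $H$. Let $\Sigma=\bigcup_{H\in\sH}(H+\Gamma_<)$. We translate $W$ so that $\Sigma\cap\Gamma_<=\emptyset$, and form the {\bf cut and project set}
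\[
\Lambda=\{\gamma_\vee:\gamma\in\Gamma,\ \gamma_<\in W\}.
\]
Its {\bf $r$-patches} are the sets $(\Lambda-y)\cap B_r$, with centre $y\in\Lambda$, where $B_r\subset\phy$ is the closed $r$-ball about $0$. They do not depend on the chosen translate of $W$. We let $p(r)$ be their number, and $\rho(r)$ the least $R$ such that every closed $R$-ball contains a centre of every $r$-patch. This is the convention of \cite{LP}. It differs from that of \cite{Wal} by $O(r)$, which does not affect growth rates.

The scheme is {\bf homogeneous} if the hyperplanes $H+(\gamma_H)_<$, $H\in\sH$, have a common point for some $\gamma_H\in\Gamma$, and {\bf weakly homogeneous} if this holds with $\gamma_H\in\Q\Gamma$. It is {\bf zonotopal} if $W$ is a translate of $\sum_{v\in S}[0,1]v$ for a finite set $S\subset\Gamma_<\setminus\{0\}$ of {\bf generators}. The facets are then parallel to the hyperplanes spanned by generators, and all of these occur. A zonotopal scheme is homogeneous, since its vertices differ by elements of $\Gamma_<$. It is {\bf canonical} if $\Gamma=\Z^k<\R^k$, $\intl=\phy^\perp$ and $S$ is the projection of the standard basis. We then call $\phy$ the {\bf slope}.

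For $H\in\sH$ fix a non-zero linear form $\theta_H$ that is constant on $H$. A {\bf flag} is a set of $n$ supporting hyperplanes with independent forms. There is a finest partition $\sH=\sH_1\sqcup\dots\sqcup\sH_\ell$ for which the spans of the forms of the parts are independent \cite[Section 1.5]{Wal}. Dually, $\intl=X_1\oplus\dots\oplus X_\ell$, where the forms of $\sH_i$ depend only on the $X_i$ component. We put $n_i=\dim X_i$ and call the scheme {\bf indecomposable} if $\ell=1$.

\subsection{Acceptance domains and covering times}
The {\bf $r$-acceptance domains} are the level sets of the map
\[
w\mapsto\{\gamma\in\Gamma:\|\gamma_\vee\|\le r,\ w+\gamma_<\in W\}\qquad(w\in W\setminus\Sigma).
\]
An {\bf $r$-cell} is a non-empty intersection of open half-spaces bounded by hyperplanes $H+\gamma_<$, where $H\in\sH$ and $\gamma\in\Gamma(r)$. Cells may be unbounded.

\begin{remark}\label{rem:cut}
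Remove from $\intl$ the hyperplanes $H+\gamma_<$ with $\|\gamma_\vee\|\le r$ and $\gamma_<\in W-W$. The component $P$ containing a given $w\in W\setminus\Sigma$ is an $O(r)$-cell, and $P\setminus\Sigma$ lies in the acceptance domain of $w$. In particular, every acceptance domain $A$ meets $\Gamma_<$. The domains therefore correspond bijectively to the $r$-patches, and the patch of $A$ has centres $\{\gamma_\vee:\gamma_<\in A\}$.
\end{remark}

\begin{definition}\label{def:T}
The {\bf covering time} of a compact set $Y\subset\intl$ is
\[
T(Y)=\inf\{R:\Gamma+B_R+Y=\E\}.
\]
For $\eps=(\eps_1,\dots,\eps_\ell)$, let $Y(\eps)$ be the sum of the closed balls of radius $\eps_i$ about $0$ in the $X_i$, and write $T(\eps)=T(Y(\eps))$. A single number $\eps$ stands for $(\eps,\dots,\eps)$.
\end{definition}

The covering time is unchanged when $Y$ is translated or negated. Comparing volumes gives $T(Y)\gg\vol(Y)^{-1/d}$.

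\begin{lemma}\label{lem:T}
Let $Y\subset\intl$ be compact.
\begin{enumerate}
\item If every $r$-acceptance domain contains $Y'\setminus\Sigma$ for some translate $Y'$ of $Y$, then $\rho(r)\le T(Y)$.
\item If some $r$-acceptance domain lies in a translate of $Y$, then $\rho(r)\ge T(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R>T(Y)$, then every $x\in\phy$ lies in $\gamma+B_R-Y'$ for some $\gamma\in\Gamma$. Then $\gamma_<\in Y'\setminus\Sigma$ and $\|x-\gamma_\vee\|\le R$, which proves (1). If a domain lies in $Y'$, then the closed set $\Gamma+B_{\rho(r)}-Y'$ contains the dense set $\Gamma+\phy$, which proves (2).
\end{proof}

\subsection{Saturated schemes}
The scheme is {\bf hyperplane spanning} if $\Gamma_<\cap\ker\theta_H$ spans $\ker\theta_H$ for every $H$. Put $G_H=\theta_H(\Gamma_<)$ and $\alpha_H=\rk G_H-1\ge1$. For hyperplane spanning schemes, the complexity formula \cite[Theorem 2.6]{Wal} reads
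\begin{equation}\label{eq:p}
p(r)\asymp r^\alpha,\qquad \alpha=\max_{f\text{ a flag}}\ \sum_{H\in f}\alpha_H.
\end{equation}

\begin{definition}\label{def:sat}
A hyperplane spanning scheme is {\bf saturated} if, for every $H\in\sH$ and every bounded $U\subset\intl$, some finite Boolean combination of $\Gamma_<$-translates of $W$ agrees with $H^+$ on $U\setminus\Sigma$.
\end{definition}

\begin{lemma}\label{lem:nbhd}
For any polytopal scheme, each $x\in\intl$ has arbitrarily small neighbourhoods which are finite intersections of $\Gamma_<$-translates of $W$.
\end{lemma}

\begin{proof}
Suppose that $x+v$ lies in every such translate that has $x$ in its interior. By density $W+v\subseteq W$, so $v=0$. The claim follows by compactness.
\end{proof}

\begin{lemma}\label{lem:sat}
Zonotopal schemes are saturated. So are schemes for which each $\Gamma_<\cap\ker\theta_H$ is dense in $\ker\theta_H$, and hence so are schemes with $p(r)\ll r^d$.
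\end{lemma}

\begin{proof}
A zonotopal window lies in $H^+$ and contains a parallelepiped, spanned by generators, with a facet in $H$. Lattice translates of this parallelepiped tile $H^+$. Thus $H^+$ is a locally finite union of $\Gamma_<$-translates of $W$.

In the second case, every point of $H$ has a neighbourhood on which $H^+$ agrees with a translate of $W$ by an element of $\Gamma_<\cap\ker\theta_H$. Cover $\overline U$ by finitely many small neighbourhoods $N$ from Lemma \ref{lem:nbhd}, so that each $N\cap H^+$ is $\emptyset$, $N$ or $N\cap(W+\gamma_<)$, and take the union of these sets. Finally, $p(r)\ll r^d$ implies the density hypothesis by \cite[Corollary 2.12]{Wal}.
\end{proof}

\begin{lemma}\label{lem:refine}
For a saturated scheme, every $r$-cell $P$ with $r\ge1$ has a translate containing an $O(r)$-acceptance domain.
\end{lemma}

\begin{proof}
A minimal face of $\overline P$ is the solution set of one of finitely many linear systems, with right-hand side $O(r)$. So $P$ contains a point of norm $O(r)$. Fix a subgroup of $\Gamma$ that projects onto a lattice in $\intl$, fine enough for all of its cosets to meet the interior of $W$. Translating by an element of this subgroup, and multiplying $r$ by a constant, we may assume that $P$ contains a point $w\in W\setminus\Sigma$.

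It suffices to show that the $O(r)$-acceptance domain of $w$ lies on one side of each $H+\gamma_<$ with $\gamma\in\Gamma(r)$. This is clear unless the hyperplane meets the convex hull of $W$, in which case $\theta_H(\gamma_<)=O(1)$. By hyperplane spanning, we may then alter $\gamma$ by $O(r)$, without moving the hyperplane, so that $\gamma_<=O(1)$. By saturation, the side of $H+\gamma_<$ containing a point of $W\setminus\Sigma$ is determined by its membership of the sets $W+(\gamma+g)_<$, for $g$ in a fixed finite subset of $\Gamma$.
\end{proof}

\section{Circuits}\label{sec:circuits}

\subsection{Circuit groups}

\begin{notation}
For a finitely generated group $G<\R$ we fix a norm $\eta$ on $G\otimes\R$, called the {\bf height}, and put $G(r)=\{g\in G:\eta(g)\le r\}$.
\end{notation}

\begin{definition}
A {\bf circuit} of {\bf dimension} $m\ge1$ is a tuple $Z=(H_0,\dots,H_m)$ of supporting hyperplanes whose forms are minimally linearly dependent. Repetition is allowed, so $(H,H)$ is a circuit. Fix non-zero multiples $\phi_j$ of the $\theta_{H_j}$ with $\phi_0+\dots+\phi_m=0$, and define
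\[
G_Z=\sum_j\phi_j(\Gamma_<),\qquad c_Z=\sum_j\phi_j(H_j).
\]
The {\bf defect} of translates $H_j+(\gamma_j)_<$ is the number $c_Z+\sum_j\phi_j((\gamma_j)_<)$. Every circuit lies in a single $\sH_i$, and it is {\bf maximal} if $m=n_i$.
\end{definition}

Translates by $\Gamma(r)$ have defect in $c_Z+G_Z(O(r))$. Conversely, lifting a basis of $G_Z$ shows that every element of $c_Z+G_Z(r)$ is the defect of translates by $\Gamma(O(r))$. Concurrent translates have defect zero. Hence $c_Z\in G_Z$ for homogeneous schemes, and $c_Z\in\Q G_Z$ for weakly homogeneous ones.

\begin{definition}\label{def:gaps}
For large $r$ we define $s(r)=(s_i(r))_{i\le\ell}$ and $\sigma(r)=(\sigma_i(r))_{i\le\ell}$ by
\begin{align*}
s_i(r)&=\min\{|c_Z+g|: Z\text{ a circuit in }\sH_i,\ g\in G_Z(r),\ c_Z+g\ne0\},\\
\sigma_i(r)&=\min\{|g|: Z\text{ a maximal circuit in }\sH_i,\ g\in G_Z(r),\ g\neq0\}.
\end{align*}
\end{definition}

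We use $\sigma$ only for zonotopal schemes, where maximal circuits exist by Proposition \ref{prop:enlarge} below. The choices of heights and of the $\phi_j$ affect only the constants in our results.

\subsection{Small cells versus small defects}

\begin{lemma}\label{lem:simplex}
Suppose that translates $\{\phi_j=h_j\}$ of the hyperplanes of a circuit have defect $t\ne0$. Then they bound a cell on which $|\phi_j-h_j|<|t|$ for every $j$.
\end{lemma}

\begin{proof}
The functions $\phi_j-h_j$ sum to $-t$. Take the region where they all have the sign of $-t$. It is non-empty because $\phi_1,\dots,\phi_m$ are independent.
\end{proof}

\begin{lemma}\label{lem:LP}
There is $c>0$ with the following property. Let $P$ be a cell, and suppose that the circuits in $\sH_i$ formed by its defining hyperplanes have no non-zero defect of absolute value less than $\eps_i$. Then $P$ contains a translate of $Y(c\eps)$. Consequently, for every polytopal scheme there is $C>0$ with $\rho(r)\le T(s(Cr)/C)$ for large $r$.
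\end{lemma}

\begin{proof}
The cell is the product of its projections to the $X_i$, so consider one of these, say $\{x:\theta_j(x)>h_j\text{ for all }j\}$, where each $\theta_j$ is some $\pm\theta_H$. Let $t>0$ be the supremum over $x$ of $\min_j(\theta_j(x)-h_j)$. It suffices to show that $t\gg\eps_i$. If $t$ is finite then, by linear programming duality,
\[
t=\min\Big\{-\sum_j y_jh_j:\ y_j\ge0,\ \sum_j y_j=1,\ \sum_j y_j\theta_j=0\Big\}.
\]
The minimum is attained at a vertex $y$. Up to scale, $y$ is the only relation among the forms in its support, since a second relation would let us perturb $y$ in two opposite directions. So the support is a circuit, and $t$ is its defect multiplied by one of finitely many non-zero constants. This proves the first claim. The second follows from Remark \ref{rem:cut} and Lemma \ref{lem:T}(1).
\end{proof}

\subsection{Proof of Theorem \ref{A}}
A small defect of a circuit that is not maximal gives only a thin prism in $X_i$. For zonotopes, the same defect is also realised by a simplex of full dimension.

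\begin{proposition}\label{prop:enlarge}
For every circuit $Z$ of a zonotopal scheme there is a maximal circuit $Z'$, in the same part $\sH_i$, such that $G_Z\subseteq\lambda G_{Z'}$ for some $\lambda\in\R$.
\end{proposition}

\begin{proof}
Call a spanning family of non-zero vectors \emph{connected} if it does not lie in the union of two complementary proper subspaces. Any two members of a connected family belong to a minimal dependent subfamily \cite[Chapter 4]{Oxl}. Split $S$ into connected families with independent spans. A hyperplane spanned by generators contains all but one of these spans, so we obtain a splitting of $\sH$, and we may treat each span separately. The circuits constructed below will have the dimension of the span, which shows that this splitting is the finest one. So assume that $S$ is connected.

Let $Z$ have forms $\phi_0,\dots,\phi_m$ with $m<n$. Choose $x\ne0$ in their common kernel and put $V=\ker\phi_0$. The family $S$ remains connected when $x$ is adjoined, so
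\[
x=\sum_{v\in D}\mu_vv
\]
for an independent set $D\subseteq S$ with $D\not\subseteq V$ and all $\mu_v\ne0$. In particular, $x$ is not in the span of $D\cap V$. Extend $D\cap V$ to a basis of $V$ consisting of generators, and omit a basis vector outside $D$ which occurs in the expansion of $x$. The remaining vectors span a subspace $L\subset V$ of dimension $n-2$, with $D\cap V\subseteq L$ and $x\notin L$.

It follows that $\sum_{v\in D\setminus V}\mu_vv\in V\setminus L$. Any hyperplane containing $L$, other than $V$, meets $V$ only in $L$, so no such hyperplane contains all of $D\setminus V$. Hence there are $u',u''\in D\setminus V$ such that $V$, $V'=L+\R u'$ and $V''=L+\R u''$ are distinct. All three are spanned by generators and contain $L$. We may thus write $\phi_0=\phi'+\phi''$ with $\ker\phi'=V'$ and $\ker\phi''=V''$.

Since $\phi'(x)\ne0$, the $m+2$ forms $\phi',\phi'',\phi_1,\dots,\phi_m$ span a space of dimension $m+1$. Their sum is zero, so they define a circuit. Its group contains $G_Z$, because $\phi_0(\Gamma_<)\subseteq\phi'(\Gamma_<)+\phi''(\Gamma_<)$. Repeat until the dimension is $n$.
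\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The scheme is homogeneous, so $c_Z\in G_Z$ for every circuit. Proposition \ref{prop:enlarge} then gives $s_i(r)\ge\sigma_i(Cr)/C$ for some $C$, and the upper bound follows from Lemma \ref{lem:LP}.

For the lower bound, choose for each $i$ a maximal circuit and translates by $\Gamma(O(r))$ with defect $\sigma_i(r)$. Lemma \ref{lem:simplex} gives a simplex of diameter $O(\sigma_i(r))$ in $X_i$. The product of these simplices is an $O(r)$-cell inside a translate of $Y(C\sigma(r))$. By Lemmas \ref{lem:sat}, \ref{lem:refine} and \ref{lem:T}(2), we have $\rho(Cr)\ge T(C\sigma(r))$ when $C$ is large enough.
\end{proof}

\section{Diophantine approximation}\label{sec:DA}

\subsection{Classical results}
Let $L$ be a lattice with dual $L^*$, and let $\cB$ be a symmetric convex body. We say that $\cB$ {\bf covers} if $L+\cB$ is the whole space. We use two transference theorems \cite[Chapters VIII and XI]{Cas}.
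\begin{enumerate}
\item[(T1)] If $\cB$ covers, then $\max_\cB|\xi|\ge\frac12$ for every non-zero $\xi\in L^*$. If it does not, then some non-zero $\xi\in L^*$ has $\max_\cB|\xi|\le C$, where $C$ depends only on the dimension.
\item[(T2)] Let $\cB_r$ be a family of bodies with $\vol\cB_r\asymp1$. There is $C$ such that every $C\cB_r$ covers if and only if there is $c>0$ such that $c\cB_r\cap L=\{0\}$ for every $r$.
\end{enumerate}
Write $\xi_\vee$ and $\xi_<$ for the restrictions of $\xi\in\Gamma^*$ to $\phy$ and $\intl$. By (T1),
\begin{equation}\label{eq:dual}
T(\eps)>R\quad\Longrightarrow\quad\|\xi_\vee\|\ll1/R\ \text{ and }\ \|\xi_<\|\ll1/\eps\ \text{ for some }\xi\in\Gamma^*\setminus\{0\}.
\end{equation}

If $G<\R$ has rank $b+1\ge2$, then Dirichlet's theorem gives a non-zero $g\in G(r)$ with $|g|\ll r^{-b}$. We call $G$ {\bf Diophantine} if $|g|\gg\eta(g)^{-b}$ for all $g\ne0$. This depends only on $\Q G$. By (T2), it implies that $G(r)$ meets every interval of length $Cr^{-b}$ in a given bounded set, for some $C$ and all large $r$.

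Finally, we recall the Khintchine--Groshev theorem \cite[Section 12.1]{BDV}. Let $\Psi$ be positive and decreasing. The inequality $|p+Mq|<\Psi(|q|)$ has infinitely many solutions $(p,q)\in\Z^u\times\Z^v$ for almost no, or almost every, $u\times v$ matrix $M$, according as $\sum_hh^{v-1}\Psi(h)^u$ converges or diverges.

\subsection{Inhomogeneous gaps}
A single inhomogeneous gap is enough to bound the rank of a group with a Diophantine subgroup.

\begin{lemma}\label{lem:rank}
Let $G<\R$ be finitely generated, with a Diophantine subgroup of rank $b+1$. Suppose that there are $c\in\R$ and $\delta>0$ such that, for all large $r$, no $g\in G(r)$ satisfies $0<c+g<\delta r^{-b}$. Then $\rk G=b+1$.
\end{lemma}

\begin{proof}
Otherwise, Dirichlet's theorem gives a sequence of positive $u\in G$ with $u\to0$ and $u\,\eta(u)^b\to0$. Define $r$ by $u=\frac12\delta(2r)^{-b}$, so that $r\to\infty$ and $\eta(u)=o(r)$. The Diophantine subgroup supplies $g\in G(r)$ with $0<c+g\ll r^{-b}$. Subtracting a bounded multiple of $u$, we obtain $g'\in G(2r)$ with $0<c+g'\le u$. This contradicts the hypothesis.
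\end{proof}

\section{Repetitivity of typical schemes}\label{sec:typical}

\subsection{Canonical windows}
Let $n\ge2$. We may restrict to slopes which satisfy our standing assumptions and have no vanishing Pl\"ucker coordinate. Any $n$ generators are then independent, so the scheme is indecomposable. Identifying forms on $\intl$ with vectors of $\phy^\perp$, the $\theta_H$ are the vectors with exactly $d+1$ non-zero entries.

A maximal circuit is therefore an $(n+1)\times k$ matrix with rows $\phi_j$ and kernel $\phy$, whose columns sum to zero. Fix the supports of the rows. There are finitely many choices, and each defines a maximal circuit $Z$ on an open set of slopes. Every column meets some support, since no coordinate axis lies in $\phy$. Discarding one supported entry from each column leaves
\[
(n+1)(d+1)-k=nd+1
\]
entries, which determine the matrix and generate $G_Z$. Scale them to be $1,x_1,\dots,x_{nd}$. The vector $x\in\R^{nd}$ is a smooth function of the slope, and taking the kernel of the matrix is a smooth left inverse. The Grassmannian has dimension $nd$, so \emph{$x$ is a system of local coordinates on it}. For almost every slope, we may thus take $\sigma(r)$ to be the minimum over maximal circuits of
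\[
\sigma_Z(r)=\min\{|g_0+g_1x_1+\dots+g_{nd}x_{nd}|:g\in\Z^{nd+1},\ 0<|g|\le r\}.
\]

A second system of coordinates is given by writing the slope as the graph of an $n\times d$ matrix $A$. Let $\cU$ be a compact cube of matrices on which $A\mapsto x$ is defined and bi-Lipschitz. For $c>0$, let $\cU_c$ consist of those $A\in\cU$ with
\begin{equation}\label{eq:good}
|p+A^{\mathsf T}q|\ge c|q|^{-3n/(2d)}\qquad\text{and}\qquad|z-Ay|\ge c|y|^{-d}
\end{equation}
for all integer vectors with $q\ne0$ and $y\ne0$. As $n\ge2$, the Khintchine--Groshev theorem shows that almost every $A\in\cU$ lies in some $\cU_c$.

The next estimate shows that unusually small values of $\sigma_Z$ rarely coincide with unusually large values of $T$.

\begin{proposition}\label{prop:measure}
Fix $Z$, $\cU$, $c$ and $C$. For all large $r$ and all $Q\ge r^{nd}$, the set of $A\in\cU_c$ with $T(\sigma_Z(r)/C)>Q^{n/d}$ has measure $O(r^{nd}/Q)$.
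\end{proposition}

\begin{proof}
Put $R=Q^{n/d}$. For such an $A$, \eqref{eq:dual} gives a non-zero $(p,q)\in\Z^d\times\Z^n$ with
\begin{equation}\label{eq:pq}
|q|\,\sigma_Z(r)\le C_1,\qquad|p+A^{\mathsf T}q|\le C_1/R.
\end{equation}
For large $r$ we have $q\neq0$, and then $|q|\gg Q^{2/3}\ge r^{4d/3}$ by \eqref{eq:good}.

For large $L$, let $\Omega_L=\{A\in\cU:\sigma_Z(r)\le C_1/L\}$. In the coordinates $x$, this set is covered by slabs of thickness $O(1/(L|g|))$, one for each $0<|g|\le r$. It is therefore covered by balls of radius $1/(Lr)$ whose total volume is
\begin{equation}\label{eq:slabs}
\ll\sum_{0<|g|\le r}\frac1{L|g|}\ll\frac{r^{nd}}L.
\end{equation}
The same holds in the coordinates $A$. If $|q|\ge Q$ in \eqref{eq:pq}, then $A\in\Omega_Q$, which has the required measure.

Now suppose that $L\le|q|<2L$, where $L=2^{-j}Q\gg r^{4d/3}$ and $j\ge1$. Consider one of the balls covering $\Omega_L$ that contains a point $A_0\in\cU_c$. Every pair $(p,q)$ arising from a point of this ball lies in
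\[
\cB=\{(p,q)\in\R^k:|q|\le2L,\ |p+A_0^{\mathsf T}q|\le C_2/r\}.
\]
We claim that $\cB$ covers with respect to $\Z^k$. For a non-zero integer vector $(y,z)$, the maximum of $|y\cdot p+z\cdot q|$ on $\cB$ is comparable to $|y|/r+L|z-A_0y|$. If $|y|=O(r)$, then the second term is $\gg Lr^{-d}\gg r^{d/3}$ by \eqref{eq:good}. So the claim follows from (T1) when $r$ is large. Thus $\cB$ contains a fundamental domain $F$ for $\Z^k$. Since $(\cB\cap\Z^k)+F\subseteq2\cB$, we get $\#(\cB\cap\Z^k)\ll L^nr^{-d}$.

For each pair, the second inequality in \eqref{eq:pq} confines $A$ to an $O(1/(RL))$-neighbourhood of an affine subspace of codimension $d$. This occupies a proportion $O((r/R)^d)$ of the ball. All pairs together occupy a proportion $O(L^nR^{-d})=O(2^{-jn})$. By \eqref{eq:slabs}, this value of $j$ contributes measure $O(2^{-j(n-1)}r^{nd}/Q)$. Since $n\ge2$, we may sum over $j$.
\end{proof}

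\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{A} and the bound $T(\eps)\gg\eps^{-n/d}$ give $\rho(r)\gg\sigma(r/C)^{-n/d}$. Dirichlet's theorem now shows that $\rho(r)\gg r^{n^2}$.

Suppose that $\sum1/\psi(j)$ diverges and let $N\in\mathbb N$. By the Khintchine--Groshev theorem, for almost every $x$ there are arbitrarily large $h$ with $\sigma_Z(O(h))\le h^{-nd}/(N\psi(2\log h))$. The upper limit in the theorem is then $\gg N^{n/d}$, with a constant independent of $N$, so it is infinite.

For the remaining claims, use the upper bound of Theorem \ref{A}. By countable additivity, it suffices to consider slopes for which that bound holds with a given $C$, and which lie in a given $\cU_c$ that is admissible for each of their maximal circuits. Suppose that $\sum1/\psi(j)$ converges. Apply Proposition \ref{prop:measure} with $r=2^j$ and $Q=2^{jnd}\psi(j/2)/N$. By the Borel--Cantelli lemma, almost surely
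\[
T(\sigma(2^j)/C)\le2^{jn^2}(\psi(j/2)/N)^{n/d}
\]
for all large $j$. Given a large $r$, choose $j$ with $2^{j-1}<Cr\le2^j$. Then $j/2\le\log r$, so the upper limit is at most $(2C)^{n^2}N^{-n/d}$. As $N$ is arbitrary, it is zero.

Finally, take $Q=N2^{jnd}$. By Fatou's lemma, the slopes with $T(\sigma(2^j)/C)>N^{n/d}2^{jn^2}$ for all large $j$ have measure $O(1/N)$. Hence the lower limit of $\rho(r)/r^{n^2}$ is almost surely finite.
\end{proof}

\subsection{General polytopal windows}

\begin{proof}[Proof of Theorem \ref{C}]
By the Khintchine--Groshev theorem, almost every lattice $\Gamma$ has the following properties, for non-zero $\gamma\in\Gamma$ and $\xi\in\Gamma^*$:
\begin{equation}\label{eq:roth}
\|\gamma_\vee\|\ll r\ \Longrightarrow\ \|\gamma_<\|\ge r^{-d/n-o(1)},\qquad
\|\xi_\vee\|\ll1/r\ \Longrightarrow\ \|\xi_<\|\ge r^{d/n-o(1)}.
\end{equation}
By \eqref{eq:dual}, this gives $T(\eps)\le\eps^{-n/d-o(1)}$. Applied to differences, it also gives, uniformly in $t>0$,
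\begin{align}
\#\{\gamma\ne0:\|\gamma_\vee\|\ll r,\ \|\gamma_<\|\le t\}&\le r^{d+o(1)}t^n,\label{eq:c1}\\
\#\{\xi\ne0:\|\xi_\vee\|\ll1/r,\ \|\xi_<\|\le t\}&\le r^{-d+o(1)}t^n.\label{eq:c2}
\end{align}
Fix such a $\Gamma$. By Fubini's theorem, it suffices to prove the result for $\Gamma_M=\{\gamma_\vee+M\gamma_<:\gamma\in\Gamma\}$, for almost every $M$ in a compact subset of $\mathrm{GL}_n(\R)$. These lattices also satisfy \eqref{eq:roth}. Fix a small $\kappa>0$. By monotonicity of $\rho$, we may let $r$ run through the powers of $2$.

\emph{Upper bound.} Consider a circuit $Z$ of dimension $e\le m$ and put $b_j=\phi_j\circ M$. The map $M\mapsto(b_1,\dots,b_e)$ is a linear surjection. The translates used in Remark \ref{rem:cut} have defects
\[
c_Z+\sum_{j=1}^eb_j((\gamma_j)_<),\qquad\|(\gamma_j)_\vee\|\le2r,\quad\|(\gamma_j)_<\|\ll1,
\]
where we have subtracted $\gamma_0$ from each $\gamma_j$. The zero tuple gives the constant $c_Z$. For any other tuple, put $t=\max_j\|(\gamma_j)_<\|$. The set of $M$ for which the defect lies in $[-\eps,\eps]$ has measure $O(\eps/t)$. By \eqref{eq:roth}, only $O(\log r)$ dyadic ranges of $t$ occur, and by \eqref{eq:c1} each contributes at most $\eps\,r^{ed+o(1)}t^{en-1}\le\eps\,r^{md+o(1)}$.

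Take $\eps=r^{-md-\kappa}$. By the Borel--Cantelli lemma, for almost every $M$ and all large $r$, every non-zero defect exceeds $\eps$ in absolute value. Lemmas \ref{lem:LP} and \ref{lem:T}(1) give $\rho(r)\le r^{mn+\kappa n/d+o(1)}$.

\emph{Lower bound.} Let $Z=(H_0,\dots,H_n)$ be a circuit of dimension $n$, and put $w_j=w_{H_j}$ and $\eps=r^{-nd+\kappa}$. The scheme need not be saturated, so we must make the facets themselves nearly concurrent. Fix $\delta>0$. We claim that, for almost every $M$ and all large $r$, there are $\gamma_1,\dots,\gamma_n\in\Gamma$ with
\begin{equation}\label{eq:claim}
\|(\gamma_j)_\vee\|\le r,\qquad\|M(\gamma_j)_<-(w_0-w_j)\|\le\delta,\qquad0<c_Z+\sum_{j=1}^nb_j((\gamma_j)_<)\le\eps.
\end{equation}
The hyperplanes $H_j+w_0-w_j$ all contain $w_0$, so have defect zero, and a shift by $O(\eps)$ makes the defect $2\eps/3$. It is therefore enough that the body
\[
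\Big\{(x_j)\in\E^n:\|(x_j)_\vee\|\le r,\ \|M(x_j)_<\|\le\delta/2,\ \Big|\sum_jb_j((x_j)_<)\Big|\le\eps/3\Big\}
\]
covers with respect to $\Gamma^n$.

Suppose that it does not. The polar of an intersection is the convex hull of the polars, so (T1) gives $\xi_1,\dots,\xi_n\in\Gamma^*$, not all zero, and a number $q=O(1/\eps)$ with
\[
\|(\xi_j)_\vee\|\ll1/r,\qquad(\xi_j)_<=qb_j+O(1).
\]
We may round $q$ to an integer. By \eqref{eq:roth}, $|q|$ is large, so every $\xi_j$ is non-zero. For a given $q$, \eqref{eq:c2} confines each $b_j$ to at most $r^{-d+o(1)}|q|^n$ balls of radius $O(1/|q|)$. Since $b_1,\dots,b_n$ are linear coordinates for $M$, the exceptional $M$ have total measure at most $\eps^{-1}r^{-nd+o(1)}=r^{-\kappa+o(1)}$. The claim follows from the Borel--Cantelli lemma, and it holds simultaneously for all rational $\delta>0$.

Fix such an $M$. By Lemma \ref{lem:nbhd}, there is a finite intersection $N$ of lattice translates of $W$ which is a small neighbourhood of $w_0$, and which has a lattice translate inside $W$. If $N$ and $\delta$ are small enough, then on $N$ each of $W$ and $W+M(\gamma_j)_<$ agrees with a half-space, bounded by $H_0$ and $H_j+M(\gamma_j)_<$ respectively. By \eqref{eq:claim} and Lemma \ref{lem:simplex}, these hyperplanes bound a simplex of diameter $O(\eps)$, which lies in $N$ once $\delta$ is small enough. Up to its boundary, this simplex is thus a Boolean combination of $N$, $W$ and the $W+M(\gamma_j)_<$. A translate of it therefore contains an $(r+O(1))$-acceptance domain. By Lemma \ref{lem:T}(2),
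\[
\rho(r+O(1))\gg\eps^{-n/d}=r^{n^2-\kappa n/d}.
\]
Letting $\kappa\to0$ in both bounds completes the proof.
\end{proof}

\section{Necessary and sufficient conditions for \DR}\label{sec:DR}

In this section the scheme is saturated, and $\alpha$ is the complexity exponent of \eqref{eq:p}.

\begin{definition}\label{def:RSD}
Let $a_i+1$ be the largest rank of $G_Z$ over the circuits $Z$ in $\sH_i$. Write $\gamma^{(i)}$ for the $X_i$ component of $\gamma_<$. We consider the conditions
\begin{itemize}
\item[{\bf R}:] $\alpha=n_1a_1+\dots+n_\ell a_\ell$;
\item[{\bf S}:] $s_i(r)\gg r^{-a_i}$ for each $i$;
\item[${\bf D}_a$:] $\max_i\|\gamma^{(i)}\|^{1/a_i}\gg\|\gamma\|^{-d/\alpha}$ for non-zero $\gamma\in\Gamma$.
\end{itemize}
\end{definition}

The circuits $(H,H)$ show that $\alpha_H\le a_i$ for $H\in\sH_i$. So {\bf R} asks for a flag on which equality holds. For an indecomposable scheme satisfying {\bf R}, condition ${\bf D}_a$ is the usual requirement \cite{KW2,Wal} that $\Gamma_<$ be {\bf Diophantine}, that is, $\|\gamma_<\|\gg\|\gamma\|^{-d/n}$.

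\subsection{The rank condition and number fields}
Fix a flag $f$. For $H_0\in\sH$, let $f(H_0)\subseteq f$ consist of the hyperplanes whose forms occur in the expansion of $\theta_{H_0}$ in the basis $(\theta_H)_{H\in f}$. Together with $H_0$ they make up a circuit, which we call {\bf fundamental}. Join two elements of $f$ when they lie in a common $f(H_0)$. Each $f\cap\sH_i$ is connected in this graph, since a disconnection would split $\sH_i$ further.

\begin{lemma}\label{lem:field}
Suppose that the groups $G_H$, for $H\in f\cap\sH_i$, and the groups of the fundamental circuits in $\sH_i$ all have rank $b+1$. Then there are a real number field $K$ and a $K$-subspace $\cG\subset\R$, with $\dim_\Q\cG=b+1$, such that after rescaling the forms:
\begin{enumerate}
\item $\Q G_H=\cG$ for all $H\in f\cap\sH_i$;
\item every form of $\sH_i$ is a $K$-linear combination of those of $f\cap\sH_i$.
\end{enumerate}
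Whenever (1) and (2) hold, every circuit in $\sH_i$ has $G_Z\subset\cG$ after rescaling, and $a_i=b$.
\end{lemma}

\begin{proof}
Let $\theta_{H_0}=\sum_{H\in f(H_0)}\lambda_H\theta_H$. The groups $\lambda_HG_H$ have full rank in the group of this fundamental circuit, so they all have the same rational span. By connectedness, the spaces $\Q G_H$, $H\in f\cap\sH_i$, are real multiples of one another. We rescale so that they all equal one space $\cG$. The ring $K=\{\lambda\in\R:\lambda\cG\subseteq\cG\}$ is finite-dimensional over $\Q$, so is a number field. It contains every ratio $\lambda_H/\lambda_{H'}$, which gives (2).

Given (2), the relation of any circuit in $\sH_i$ can be written over $K$, so $G_Z\subset\cG$ by (1). Thus $a_i\le b$, and the circuits $(H,H)$ give equality.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Put $Y_r=Y(r^{-a_1},\dots,r^{-a_\ell})$ and $\cB_r=B_{r^{\alpha/d}}+Y_r$, for $r\ge1$. Condition ${\bf D}_a$ says exactly that $c\cB_r\cap\Gamma=\{0\}$ for some $c>0$ and all $r$. Under {\bf R}, the volume of $\cB_r$ is constant. So (T2), together with a rescaling of $r$, shows that under {\bf R}, for any fixed $\lambda>0$,
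\begin{equation}\label{eq:Da}
{\bf D}_a\quad\Longleftrightarrow\quad T(\lambda Y_r)\ll r^{\alpha/d}.
\end{equation}

\emph{Sufficiency.} By {\bf S} and Lemma \ref{lem:LP}, we have $\rho(r)\le T(\lambda Y_r)$ for some $\lambda>0$. By \eqref{eq:Da} and \eqref{eq:p}, this is $O(p(r)^{1/d})$.

\emph{Necessity.} Assume \DR. Lemmas \ref{lem:refine} and \ref{lem:T}(2) show that
\begin{equation}\label{eq:vol}
\vol(P)\gg r^{-\alpha}\quad\text{for every $r$-cell }P.
\end{equation}
Choose a flag $f$ with $\sum_{H\in f}\alpha_H=\alpha$. For each $H\in f$, Dirichlet's theorem gives an $O(r)$-cell which is a slab of width $O(r^{-\alpha_H})$ between two translates of $H$. We call it the \emph{thin slab} of $H$.

\emph{Step 1: $G_H$ is Diophantine for $H\in f$.} A non-zero $g\in G_H(r)$ gives a slab of width $\asymp|g|$. Intersect it with the thin slabs of the other members of $f$. Then \eqref{eq:vol} gives $|g|\gg r^{-\alpha_H}$.

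\emph{Step 2: $\alpha_H$ takes a single value $b_i$ on $f\cap\sH_i$.} Let $H_0\in\sH$, and let $H_1$ maximise $\alpha_H$ on $f(H_0)$. By Step 1, translating $H_1$ alone by an element of $\Gamma(O(r))$, we can give the fundamental circuit a non-zero defect of size $O(r^{-\alpha_{H_1}})$. Intersect the cell of Lemma \ref{lem:simplex} with the thin slabs of $f\setminus f(H_0)$. The result is non-empty, because the two sets of constraints involve different coordinates $\theta_H$, $H\in f$. Now \eqref{eq:vol} gives
\[
\#f(H_0)\cdot\alpha_{H_1}\le\sum_{H\in f(H_0)}\alpha_H.
\]
So $\alpha_H$ is constant on $f(H_0)$, and hence on $f\cap\sH_i$ by connectedness.

\emph{Step 3: $s_i(r)\gg r^{-b_i}$.} Let $Z$ be a circuit of dimension $m$ in $\sH_i$, and let $t\in c_Z+G_Z(r)$ be non-zero. Complete $\phi_1,\dots,\phi_m$ to a basis using forms from $f$. This uses all of $f$ except for $m$ members of $f\cap\sH_i$. The cell of Lemma \ref{lem:simplex}, intersected with the corresponding thin slabs, is an $O(r)$-cell of volume $O(|t|^mr^{mb_i-\alpha})$. By \eqref{eq:vol}, $|t|\gg r^{-b_i}$.

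\emph{Step 4: {\bf R} and {\bf S} hold.} The group of a fundamental circuit in $\sH_i$ contains a Diophantine subgroup of rank $b_i+1$, by Steps 1 and 2. By Step 3 and Lemma \ref{lem:rank}, it has rank $b_i+1$. Lemma \ref{lem:field} now gives $a_i=b_i$, which proves {\bf R} and {\bf S}. It also shows that all normals are algebraic in the coordinates $(\theta_H)_{H\in f}$.

\emph{Step 5: ${\bf D}_a$ holds.} The intersection of all the thin slabs is an $O(r)$-cell inside a translate of $\lambda Y_r$, for some fixed $\lambda$. Lemmas \ref{lem:refine} and \ref{lem:T}(2) give $T(\lambda Y_r)\le\rho(O(r))\ll r^{\alpha/d}$, and \eqref{eq:Da} applies. \qed

\medskip
In the most common situation, the criterion takes the following form.

\begin{corollary}\label{cor:DR}
A saturated, indecomposable, weakly homogeneous scheme is \DR\ if and only if there are a real number field $K$, a finite-dimensional $K$-subspace $\cG\subset\R$ and coordinates on $\intl$ such that:
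\begin{enumerate}
\item the facet normals can be taken in $K^n$, and include the coordinate directions;
\item the projection of $\Gamma_<$ to each coordinate has rational span $\cG$;
\item $\Gamma_<$ and its projection to the first coordinate are both Diophantine.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:field}, {\bf R} is equivalent to the existence of data satisfying (1) and (2). Given these, weak homogeneity places all $c_Z+G_Z$ in one finitely generated subgroup of $\cG$. So {\bf S} holds if the first projection is Diophantine, and the circuits $(H,H)$ give the converse. Finally, ${\bf D}_a$ says that $\Gamma_<$ is Diophantine.
\end{proof}

\begin{remark}
A polytopal scheme is \LR\ if and only if it is \DR\ and $p(r)\asymp r^d$. The latter condition implies saturation, by Lemma \ref{lem:sat}. So the case $\alpha=d$ of Theorem \ref{D} characterises \LR\ for every polytopal window, with circuits in place of the pairs of flags used in \cite{Wal}.
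\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Algebraic slopes}
For an indecomposable canonical scheme, let $a+1$ be the largest rank of a circuit group, and let
\[
\tau=\max_V\frac{\dim V}{\dim V_\vee}-1,
\]
where $V$ ranges over the non-zero rational subspaces of $\R^k$.

\begin{corollary}\label{cor:alg}
We always have $\rho(r)\gg r^{a\tau}$. If the slope is spanned by vectors with algebraic entries, then $\rho(r)=r^{a\tau+o(1)}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:enlarge} and Dirichlet's theorem, $\sigma(r)\ll r^{-a}$. Identify $\Gamma^*$ with $\Z^k$. The pigeonhole principle in a maximising $V$ gives a non-zero $\xi$ with $\|\xi\|\le1/(4\eps)$ and $\|\xi_\vee\|\ll\eps^\tau$. So $T(\eps)\gg\eps^{-\tau}$ by (T1), and Theorem \ref{A} gives the lower bound.

Schmidt's Subspace Theorem \cite[Chapter VI]{Sch} states that, for independent linear forms $L_1,\dots,L_N$ in $N$ variables with algebraic coefficients and $\kappa>0$, the integer solutions of $|L_1(\xi)\cdots L_N(\xi)|<\|\xi\|^{-\kappa}$ lie in finitely many proper rational subspaces. Suppose that $\|\xi_\vee\|\le\|\xi\|^{-\tau-\kappa}$ has infinitely many integer solutions, and let $V$ be a rational subspace of least dimension containing infinitely many of them. On $V$, take $\dim V_\vee$ independent algebraic forms in $\xi_\vee$, and complete them to a basis with coordinate forms. Their product is $O(\|\xi\|^{-\kappa})$ at each solution, so the Subspace Theorem contradicts the choice of $V$. By \eqref{eq:dual}, therefore, $T(\eps)\le\eps^{-\tau-o(1)}$. The same argument, for the single form whose coefficients are a basis of $G_Z$, gives $\sigma(r)\ge r^{-a-o(1)}$. Now apply Theorem \ref{A}.
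\end{proof}

\subsection{Billiards in the hypercube}
Let $k\ge3$ and let $\omega\in\R^k$ have positive, rationally independent entries. The canonical scheme with slope $\R\omega$ codes the billiard in the unit cube with direction $\omega$. Its forms are $\gamma_i/\omega_i-\gamma_j/\omega_j$, so $\alpha=k-1$. The maximal circuits correspond to the cycles through all $k$ indices, and each has group
\[
G=\Z\omega_1^{-1}+\dots+\Z\omega_k^{-1}.
\]
For $k=3$, the effect of relations between these reciprocals on the complexity was studied in \cite{Bed}. By Theorem \ref{B}, the typical repetitivity exponent is $(k-1)^2$. By Corollary \ref{cor:alg}, the exponent of an algebraic direction is $(k-1)(\rk G-1)$.

Put $t=\omega_1/\omega_2$. Condition {\bf R} says that $\rk G=2$, that is, $\omega_1/\omega_i=u_i+v_it$ with $u_i,v_i\in\Q$. In that case $\omega$ is proportional to the vector with entries $\prod_{j\ne i}(u_j+v_jt)$. These entries are rationally independent, so this vector is the image of $(1,t,\dots,t^{k-1})$ under an element of $\mathrm{GL}_k(\Q)$. Theorem \ref{D} therefore shows that \emph{the billiard is \DR\ if and only if $\rk G=2$ and both $t$ and $(t,t^2,\dots,t^{k-1})$ are badly approximable}.

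The numbers $t$ with these two properties form a set of Hausdorff dimension one \cite[Theorem 3]{Ber}, and each yields a \DR\ direction, for instance $\omega_i=1/(t+i)$. The \DR\ directions lie on countably many curves, so they form a set of dimension exactly one. None of them is \LR.

\subsection{Sevenfold symmetry}
Let $\zeta=e^{2\pi i/7}$ and embed $\Gamma=\Z[\zeta]$ in $\phy\oplus\intl=\mathbb C\oplus\mathbb C^2$ by $\zeta\mapsto(\zeta;\zeta^2,\zeta^3)$. Let $W$ be the zonotope generated by the seven vectors $(\zeta^j)_<$. The collection of patches is invariant under rotation by $2\pi/7$. We claim that
\[
p(r)\asymp r^8\qquad\text{and}\qquad\rho(r)\asymp r^4.
\]

The map $\theta\mapsto(\theta((\zeta^j)_<))_j$ identifies the forms on $\intl$ with the affine dependencies between the vertices of a regular heptagon. No three vertices are collinear. Hence any four generators are independent, the scheme is indecomposable, and the $\theta_H$ are the dependencies between four vertices. Their coefficients are proportional to signed areas of triangles. With $z_j=\sin(2\pi j/7)$, these areas lie in $\Q z_1+\Q z_2+\Q z_3=z_1K$, where $K$ is the cubic field $\Q(\cos(2\pi/7))$. After rescaling, all forms and all relations between them are thus defined over $K$, and every $G_Z$ lies in $K$.

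Three of the doubled areas for the vertices $\{0,3,5,6\}$ are $2z_2+z_3$, $z_1+2z_3$ and $2z_1-z_2$. These are rationally independent, so this form has $\alpha_H=2$. It vanishes on three generators, whereas a non-zero form depending on only one factor of $\mathbb C^2$ vanishes on at most one. The two factors are inequivalent irreducible real representations of $\Z/7\Z$, so the rotations of our form span all forms. Hence $a=2$, $\alpha=8$ and {\bf R} holds.

Taking norms from $K$ gives $|g|\gg\eta(g)^{-2}$ for non-zero $g\in G_Z$, which proves {\bf S}. Taking norms from $\Q(\zeta)$ gives $\|\gamma_\vee\|\,\|\gamma_<\|^2\gg1$, which proves ${\bf D}_a$. The claim follows from Theorem \ref{D}.

\subsection{A question of Walton}
In \cite[Section 3.2]{Wal} it is asked whether, for a Diophantine group, an inhomogeneous Diophantine condition passes to supergroups of finite index. A positive answer would have simplified the characterisation of \LR\ given there. The answer is negative already in rank two.

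\begin{proposition}
Let $t$ be badly approximable, $G=\Z+\Z t$ and $G'=\Z+\Z\frac t2$. There is $y\in\R$ such that $|g-y|\gg\eta(g)^{-1}$ for all $g\in G\setminus\{0,y\}$, whereas no such bound holds on $G'$.
\end{proposition}

\begin{proof}
Use the height of $G'$, and take $c>0$ with $|g|\ge c/\eta(g)$ on $G'\setminus\{0\}$. By Dirichlet's theorem there are positive $g_j\in G$, of heights $h_j$, with $g_j\le C/h_j$, $h_1\ge\eta(t/2)$ and $h_{j+1}\ge(j+1)h_j$. Put $y_J=t/2+g_1+\dots+g_J\in G'\setminus G$ and $y=\lim y_J$. Then $\eta(y_J)\le3h_J$ and $0<y-y_J\le2C/h_{J+1}$, so the bound fails on $G'$.

Let $M=16C/c$. Given $g\in G$ of large height $h$, choose $J$ with $h_J\le Mh<h_{J+1}$. Then $J\ge M$, so $h_{J+1}\ge M(h+3h_J)/4$. Since $g\ne y_J$,
\[
|g-y|\ge\frac c{h+3h_J}-\frac{2C}{h_{J+1}}\ge\frac c{2(h+3h_J)}\ge\frac c{2(1+3M)h}.\qedhere
\]
\end{proof}

\end{document}
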